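\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\htop}{\mathrm{h}_{\mathrm{top}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hL}{\widehat{L}}

\title{Barcode entropy of wrapped Floer homology via ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fernandes's theorem that the barcode entropy of wrapped Floer homology is at most the topological entropy of the Reeb flow. We estimate the ranks of the structure maps directly from the limit that defines the homology. The proof needs no stability theorem for barcodes and no reduction to the iterates of a fixed Hamiltonian. The same ranks give a short proof that the barcode entropy is independent of the filling.
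\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The purpose of this paper is to simplify the passage from filtered wrapped Floer homology to the topological entropy of a Reeb flow.

Barcode entropy records how quickly bars of a definite length accumulate in a Floer-theoretic barcode. \c{C}ineli, Ginzburg and G\"urel introduced it for Hamiltonian diffeomorphisms in \cite{CGG21} and bounded it by the topological entropy. The bound was carried over to geodesic flows in \cite{GGM22}, to symplectic homology in \cite{FLS23}, to wrapped Floer homology by Fernandes in \cite{Fer24}, and to relative symplectic cohomology in \cite{Ahn26}. It was refined to a bound by metric entropy in \cite{CGG25}, where the Floer-theoretic step for Reeb chords is taken from \cite{Fer24}. For lower bounds see \cite{CGGM24,Fer25}, and for a survey see \cite{CGGM26}.

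The proof in \cite{Fer24} converts the problem into one about iterating a fixed Hamiltonian $H$. It extends filtered Floer homology to degenerate Hamiltonians, identifies a truncation of the wrapped Floer module with a reparametrized module of $sH$, and deduces that a second notion of barcode entropy agrees with the first. It then follows \cite{CGG21}, using the Hofer stability of barcodes, a Lagrangian tomograph, Crofton's inequality and Yomdin's theorem. Finally, the entropy of the flow of $H$ has to be expressed through that of the Reeb flow.

We show that this conversion can be skipped. In the direct limit defining wrapped Floer homology, the radial Hamiltonians $h(r)$ become arbitrarily steep. However, a chord of action at most $a$ can only start where $h'\le a+\mathrm{const}$, even after a small perturbation. The volume of the corresponding piece of the wrapped Lagrangian has a bound independent of $h$, because $\int h''\,dr\le a+\mathrm{const}$ there. A bound that is uniform in $h$ passes to the direct limit if it is stated for the \emph{rank} of a structure map. For ranks, stability amounts to factoring one continuation map. We therefore need no degenerate Floer homology, reparametrization theorem, second notion of entropy, isometry theorem or Hofer stability, and the only flow whose entropy appears is the Reeb flow.

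Two ingredients of \cite{CGG21} remain. One is Yomdin's theorem \cite{Yom87}. The other is averaging over a finite-dimensional family of perturbations, an idea going back to Arnold \cite{Arn90}. Our Lemma \ref{lem:few} is a form of \cite[Lemma 5.3]{CGG21}, and we derive it from the area formula. Sandwiching one Hamiltonian between two others is a standard device, used for entropy estimates in \cite{MS11}. Wrapped Floer homology was related to the volume growth of Legendrians in \cite{AM19}.

\subsection{Main results}
Let $(M^{2n},\lambda)$ be a Liouville domain with boundary $\Sigma$, and let $\varphi^t_\alpha$ be the Reeb flow of $\alpha=\lambda|_\Sigma$. Write $\htop(\alpha)$ for the topological entropy of $\varphi_\alpha^1$. Let $L_0,L_1$ be exact asymptotically conical Lagrangians with Legendrian boundaries $\Lambda_0,\Lambda_1$. All data are $C^\infty$, and homology is ungraded, with coefficients in $\mathbb Z_2$.

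Denote by $\fb_\epsilon(t)$ the number of bars of $a\mapsto HW^a(M,L_0\to L_1)$ that have length at least $\epsilon$ and left endpoint at most $t$.

\begin{definition}[\cite{Fer24}]
With $\log^+x=\log\max\{1,x\}$, set
\[
\hbar_\epsilon=\limsup_{t\to\infty}\frac{\log^+\fb_\epsilon(t)}{t}.
\]
The \textbf{barcode entropy} is $\hbar^{HW}(M,L_0\to L_1)=\lim_{\epsilon\to0}\hbar_\epsilon$.
\end{definition}

If $\Lambda_0,\Lambda_1$ are connected and $L_0\pitchfork L_1$, we call $(M,\lambda,L_0\to L_1)$ a \emph{filling} of $(\Sigma,\alpha,\Lambda_0\to\Lambda_1)$. We reprove both results of \cite{Fer24} and keep their labels. The second is our main objective.

\begin{theorem}\label{thm:filling}
Any two fillings of $(\Sigma,\alpha,\Lambda_0\to\Lambda_1)$ have the same barcode entropy.
\end{theorem}

\begin{theoremA}
For every Liouville domain $(M,\lambda)$ and every pair $L_0,L_1$ of exact asymptotically conical Lagrangians in it,
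\[
\hbar^{HW}(M,L_0\to L_1)\le\htop(\alpha).
\]
\end{theoremA}

\begin{remark}
In Theorem A the Lagrangians need not be transverse or connected, the Reeb chords may be degenerate, and $c_1(TM)$ is arbitrary. From Floer theory, the proof uses only the basic properties of the construction listed in Section \ref{sec:floer}.
\end{remark}

Section \ref{sec:pers} compares bars with ranks. Section \ref{sec:wrapped} recalls wrapped Floer homology and bounds a rank by a number of chords. Theorem \ref{thm:filling} is proved in Section \ref{sec:filling}. Theorem A is proved in Section \ref{sec:entropy}, which does not depend on Section \ref{sec:filling}.

\section{Persistence modules and barcodes}\label{sec:pers}

In this section we replace the count of bars by ranks of linear maps.

Let $V=(V^a)_{a\in\R}$ be a persistence module with $V^a=0$ for $a\le0$ and $V^a=\varinjlim_{a'<a}V^{a'}$ for all $a$. For $\delta>0$ put
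\[
\rho_\delta(a)=\rk\big(V^a\to V^{a+\delta}\big).
\]
When these ranks are finite, $V$ is a direct sum of interval modules \cite{Sch22}, and the intervals are its \emph{bars}. Thus $\rho_\delta(a)$ is the number of bars containing $[a,a+\delta]$.

\begin{lemma}\label{lem:bars}
For all $t,\delta>0$,
\[
\rho_\delta(t)\le\fb_\delta(t)
\qquad\text{and}\qquad
\fb_{3\delta}(t)\le\Big(\frac t\delta+1\Big)\sup_{0<a\le t+\delta}\rho_\delta(a).
\]
\end{lemma}

\begin{proof}
The first inequality is clear. A bar of length at least $3\delta$ with left endpoint $l\in[0,t]$ contains $[k\delta,(k+1)\delta]$ for $k=\lfloor l/\delta\rfloor+1$. Hence $\fb_{3\delta}(t)\le\sum_{1\le k\le t/\delta+1}\rho_\delta(k\delta)$.
\end{proof}

\section{Wrapped Floer homology}\label{sec:wrapped}

In this section we fix conventions and prove the one Floer-theoretic lemma needed for Theorem A.

\subsection{Lagrangians, Hamiltonians and action}
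The completion $\hM=M\cup([1,\infty)\times\Sigma)$ carries the form $\lambda$, extended as $r\alpha$. We write $M_R=M\cup([1,R]\times\Sigma)$. Near $\Sigma$ each $L_i$ is the cone over $\Lambda_i$, so it extends to $\hL_i=L_i\cup([1,\infty)\times\Lambda_i)$. Fix primitives $f_i$ of $\lambda|_{\hL_i}$. They are locally constant on the cones, so
\[
c=1+\sup|f_0|+\sup|f_1|
\]
is finite. The set $\mathcal S$ of lengths of Reeb chords from $\Lambda_0$ to $\Lambda_1$ is closed and nowhere dense.

For a Hamiltonian $H\colon[0,1]\times\hM\to\R$, define $X_H$ by $d\lambda(X_H,\cdot)=-dH$. Denote its flow by $\varphi_H^\tau$ and put $\varphi_H=\varphi_H^1$. By Cartan's formula,
\begin{equation}\label{eq:S}
\varphi_H^*\lambda-\lambda=dS_H,\qquad\text{where}\quad
S_H(x)=\int_0^1\big(\lambda(X_{H_\tau})-H_\tau\big)(\varphi_H^\tau(x))\,d\tau .
\end{equation}
A \emph{chord} of $H$ is a time-one trajectory from $\hL_0$ to $\hL_1$. The chord starting at $x$ has \emph{action}
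\begin{equation}\label{eq:action}
\mathcal A_H(x)=f_0(x)-f_1(\varphi_H(x))+S_H(x).
\end{equation}
It is \emph{non-degenerate} if $\varphi_H(\hL_0)$ is transverse to $\hL_1$ at $\varphi_H(x)$. We call $H$ non-degenerate if all its chords are.

We say that $H$ is \emph{linear at infinity}, with \emph{slope} $T>0$, if $H=Tr+\mathrm{const}$ outside a compact set. It is \emph{admissible} if, in addition, $H<0$ on $M$. If $T\notin\mathcal S$, the chords lie in a compact set. By the usual transversality argument, $H$ can then be made non-degenerate by a $C^\infty$-small perturbation supported in any given neighborhood of its degenerate chords.

We call $H$ \emph{radial} if $H=0$ on $M$ and $H=h(r)$ on $[1,\infty)\times\Sigma$, where $h$ is convex, vanishes near $1$, and is linear on $[2,\infty)$ with positive slope not in $\mathcal S$. Then $\varphi_H$ is the identity on $M$. On $[1,\infty)\times\Sigma$ we have
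\begin{equation}\label{eq:radial}
\varphi_H(r,z)=\big(r,\varphi_\alpha^{h'(r)}(z)\big),\qquad S_H=rh'(r)-h(r)\ge h'(r),
\end{equation}
since convexity gives $h(r)\le(r-1)h'(r)$.

\begin{remark}\label{rem:radial}
Every admissible $G$ lies below radial Hamiltonians of arbitrarily large slope. Indeed, $G<0$ on $M_{R}$ for some $R>1$, and $G/r$ is bounded outside $M_R$. So we may take large multiples of any $h$ as above with $h(R)>0$, avoiding slopes in $\mathcal S$.
\end{remark}

\subsection{Floer homology and continuation maps}\label{sec:floer}
For non-degenerate Hamiltonians that are linear at infinity, the construction of Floer homology provides the following; see \cite{AS10,Rit13,AM19}.
\begin{enumerate}[label=(F\arabic*)]
\item The group $HW^a(H)$ is the homology of a complex $CW^a(H)$ with a basis consisting of the finitely many chords of action less than $a$. For $a\le a'$ it is a subcomplex of $CW^{a'}(H)$, which gives \emph{inclusion maps} $HW^a(H)\to HW^{a'}(H)$.
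\item For $H\le K$ there are \emph{continuation maps} $HW^a(H)\to HW^a(K)$. They are compatible with composition and commute with the inclusion maps.
\item For a constant $\delta>0$ we have $HW^a(H+\delta)=HW^{a+\delta}(H)$, and the continuation map from $H$ to $H+\delta$ is the inclusion map.
\end{enumerate}
Property (F3) holds because adding constants shifts the action and does not change Floer's equation.

\subsection{Filtered wrapped Floer homology}
For $a>0$ one defines
\[
V^a=HW^a(M,L_0\to L_1)=\varinjlim_G HW^a(G),
\]
where $G$ runs over the directed set of non-degenerate admissible Hamiltonians. For $a\le0$ one sets $V^a=0$. The autonomous Hamiltonians used in \cite{Fer24} are cofinal and give the same limit. By (F1), $V^a=\varinjlim_{a'<a}V^{a'}$. Finiteness of the ranks $\rho_\delta(a)$ will follow from Proposition \ref{prop:main}.

\begin{lemma}\label{lem:sandwich}
Let $a,\delta>0$ and let $G$ be non-degenerate and admissible. Let $K$ be linear at infinity with slope not in $\mathcal S$, and assume that
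\[
K>G\ \text{ on }\hM,\qquad K<\delta\ \text{ on }M.
\]
If $K$ has at most $N$ chords of action $\le a$, all non-degenerate, then the composition $HW^a(G)\to V^a\to V^{a+\delta}$ has rank at most $N$.
\end{lemma}

\begin{proof}
Make $K$ non-degenerate by a $C^\infty$-small compactly supported perturbation that preserves both inequalities. By compactness, every chord of action less than $a$ after the perturbation is close to an original chord of action $\le a$. Each of the latter continues uniquely. So now $\dim HW^a(K)\le N$ by (F1).

Since $K-\delta$ is admissible, there is a non-degenerate admissible $G'$ above both $G$ and $K-\delta$. Apply (F2) and (F3) to $G\le K\le G'+\delta$ and to $G\le G'\le G'+\delta$. We obtain a commutative square
\[
\begin{array}{ccc}
HW^a(G)&\longrightarrow&HW^a(K)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
HW^a(G')&\longrightarrow&HW^{a+\delta}(G')
\end{array}
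\]
whose bottom arrow is the inclusion map. Composing with $HW^{a+\delta}(G')\to V^{a+\delta}$ shows that the map in the statement factors through $HW^a(K)$.
\end{proof}

\section{Independence of the fillings}\label{sec:filling}

In this section we compare $\rho_\delta$ with ranks computed in short action windows. As in \cite{FLS23,Fer24}, the geometric input is that a strip of small energy cannot cross a collar of $\Sigma$.

\subsection{Short action windows}
Fix $\delta>0$. For $a>0$ set
\[
W^a=\varinjlim_G H_*\big(CW^{a+3\delta}(G)/CW^a(G)\big),\qquad
w(a)=\rk\big(W^a\to W^{a+2\delta}\big),
\]
where the maps $W^a\to W^{a'}$ are induced by inclusions. Direct limits are exact, so we have an exact sequence, natural in $a$,
\[
V^a\longrightarrow V^{a+3\delta}\longrightarrow W^a\longrightarrow V^a .
\]
The next lemma is an elementary counterpart, for ranks, of the subadditivity of bar counts in \cite[Theorem 3.1]{BPP22}.

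\begin{lemma}\label{lem:window}
For $a>0$,
\[
\rho_{2\delta}(a+3\delta)\le w(a)+\rho_{2\delta}(a+2\delta)
\qquad\text{and}\qquad
w(a)\le\rho_\delta(a)+\rho_\delta(a+4\delta).
\]
\end{lemma}

\begin{proof}
Let $I$ be the image of $V^{a+3\delta}$ in $V^{a+5\delta}$. The map $V^{a+5\delta}\to W^{a+2\delta}$ sends $I$ into the image of $W^a$, which has dimension $w(a)$. Its kernel is the image of $V^{a+2\delta}$, which has dimension at most $\rho_{2\delta}(a+2\delta)$. This gives the first inequality.

Now let $I$ be the image of $W^a$ in $W^{a+\delta}$. The map $W^{a+\delta}\to V^{a+\delta}$ sends $I$ into the image of $V^a$. By exactness, a subspace of $I$ of codimension at most $\rho_\delta(a)$ comes from $V^{a+4\delta}$. The image of this subspace in $W^{a+2\delta}$ has dimension at most $\rho_\delta(a+4\delta)$, because $V^{a+4\delta}\to W^{a+2\delta}$ factors through $V^{a+5\delta}$. This gives the second inequality.
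\end{proof}

Consider two fillings of $(\Sigma,\alpha,\Lambda_0\to\Lambda_1)$, and mark the objects attached to the second by a tilde. As in \cite{Fer24}, the primitives are normalized to vanish on the cones. In this section $c$ denotes the larger of the two constants $c$.

\begin{lemma}\label{lem:local}
If $\delta$ is small enough, then $w(a)=\widetilde w(a)$ for all $a>c$.
\end{lemma}

\begin{proof}
For some $r_0<1$ the two completions share the region $[r_0,\infty)\times\Sigma$, in which the Lagrangians are the cones over $\Lambda_0$ and $\Lambda_1$. These cones are disjoint, since $L_0\pitchfork L_1$.

Consider the non-degenerate admissible Hamiltonians equal to a constant in $(-1,0)$ on a neighborhood of the filling. They form the same directed set for both fillings. They are cofinal: lower a Hamiltonian from Remark \ref{rem:radial} by a small constant and perturb it in $\{r>1\}$. Their chords inside the filling are constant and have action less than $c$. So for $a>c$ the window complexes of the two fillings have the same generators, all in $\{r>1\}$, with the same actions.

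Use monotone homotopies that are constant on the filling for each value of the parameter. Fix one compatible almost complex structure $J$ on the collar $[r_0,1]\times\Sigma$. No chord meets the collar, so regularity is achieved by generic perturbations away from it. Since regularity is a residual condition, we may use the same data on $\{r\ge r_0\}$ for both fillings.

In the collar, every Floer or continuation strip is $J$-holomorphic with boundary on the cones. We use the monotonicity lemma \cite[Propositions 4.3.1 and 4.7.2]{Sik94}: a non-constant curve of this kind, passing through the center of a ball of small fixed radius and proper in that ball, has area at least some $e>0$. Here $e$ depends only on the collar, the cones and $J$. A strip with both asymptotes in $\{r>1\}$ that reaches $\{r=r_0\}$ passes through $\{r=(1+r_0)/2\}$, and so has energy at least $e$.

The strips that define the differentials and continuation maps of the window complexes have energy at most their drop in action, which is less than $3\delta$. If $3\delta\le e$, they stay in $\{r>r_0\}$ and are the same for both fillings. Hence $W^a=\widetilde W^a$. These identifications commute with $W^a\to W^{a+2\delta}$, since on chains this map sends a generator to itself or to zero according to its action.
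\end{proof}

\subsection{Proof of Theorem \ref{thm:filling}}
Let $\delta$ be small. For $x>c+3\delta$, Lemmas \ref{lem:window} and \ref{lem:local} with $a=x-3\delta$, followed by Lemma \ref{lem:bars}, give
\[
\widetilde\rho_{2\delta}(x)\le\widetilde\rho_{2\delta}(x-\delta)+2\,\fb_\delta(x+\delta).
\]
Iterating until the argument is at most $c+3\delta$, we get
\[
\widetilde\rho_{2\delta}(x)\le\widetilde\fb_{2\delta}(c+3\delta)+\frac{2x}{\delta}\,\fb_\delta(x+\delta)\qquad\text{for all }x>0.
\]
The first term on the right is a finite constant, by Lemma \ref{lem:bars} and Proposition \ref{prop:main} below. Lemma \ref{lem:bars} now yields $\widetilde\hbar_{6\delta}\le\hbar_\delta$. Let $\delta\to0$, and then exchange the two fillings. \qed

\section{Comparison of the entropies}\label{sec:entropy}

In this section we construct the Hamiltonian $K$ required by Lemma \ref{lem:sandwich} and deduce Theorem A. Fix a metric $g_\Sigma$ on $\Sigma$ in which the Reeb field $R_\alpha$ has length one, and a metric on $\hM$ equal to $dr^2+g_\Sigma$ on $[1,\infty)\times\Sigma$. The volume of a submanifold is taken in its own dimension.

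\subsection{Perturbations with few intersections}

\begin{lemma}\label{lem:few}
For every $\eta>0$ there is a constant $C$ with the following property. For every compact $n$-dimensional submanifold $Y\subset M_2$, possibly with boundary, there is $F\in C_c^\infty(\hM)$ such that $|F|<\eta$, $|S_F|<\eta$,
\[
\varphi_F(Y)\pitchfork\hL_1\qquad\text{and}\qquad\#\big(\varphi_F(Y)\cap\hL_1\big)\le C\vol(Y).
\]
\end{lemma}

\begin{proof}
Choose $F_1,\dots,F_d\in C_c^\infty(\hM)$ whose differentials span the cotangent space at every point of $M_2$. For $s\in\R^d$ put $F_s=\sum s_iF_i$ and $\psi_s=\varphi_{F_s}$. At $s=0$ we have $\partial_{s_i}\psi_s=X_{F_i}$. So there is a closed ball $B$ about $0$ such that $\partial_s\psi_s(y)$ is onto for all $(s,y)\in B\times M_2$, and $|F_s|,|S_{F_s}|<\eta$ for all $s\in B$.

Locally, the condition $\psi_s(y)\in\hL_1$ consists of $n$ equations. By the implicit function theorem, near any solution in $B\times M_2$ they can be solved for $n$ of the parameters. That is, after reordering $s=(s',s'')\in\R^n\times\R^{d-n}$, the condition reads
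\[
s'=g(s'',y)
\]
on a bounded open box $U'\times U''\times U$, where $g$ is smooth with $\|dg\|\le\ell$ for some constant $\ell$. Finitely many such boxes cover the compact set of solutions in $B\times M_2$. None of these choices involves $Y$.

Fix a box and $s''\in U''$. The area formula for the map $g(s'',\cdot)\colon Y\cap U\to\R^n$ gives
\[
\int_{U'}\#\{y\in Y\cap U: g(s'',y)=s'\}\,ds'\le\ell^{\,n}\vol(Y).
\]
Integrating over $U''$ and summing over the boxes, we find
\[
\int_B\#\big(\psi_s(Y)\cap\hL_1\big)\,ds\le C_0\vol(Y),
\]
with $C_0$ independent of $Y$. So the integrand is at most $2C_0\vol(Y)/\vol(B)$ on a set of positive measure. In each box, the intersections are transverse whenever $s'$ is a regular value of $g(s'',\cdot)|_{Y\cap U}$. By the theorems of Sard and Fubini, $\psi_s(Y)\pitchfork\hL_1$ for almost every $s\in B$. Take $F=F_s$ for an $s$ with both properties.
\end{proof}

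\subsection{The rank estimate}
Set
\[
v(t)=1+\max_{0\le\tau\le t}\vol\big(\varphi_\alpha^\tau(\Lambda_0)\big).
\]

\begin{proposition}\label{prop:main}
For every $\delta\in(0,1]$ there is a constant $C_\delta$ such that
\[
\rho_\delta(a)\le C_\delta\,(1+a)\,v(a+c)\qquad\text{for all }a>0.
\]
\end{proposition}

\begin{proof}
Any finitely many classes in $V^a$ come from a single group $HW^a(G)$. It therefore suffices to prove this bound for the rank of $HW^a(G)\to V^{a+\delta}$, with $C_\delta$ independent of the non-degenerate admissible Hamiltonian $G$.

By Remark \ref{rem:radial}, there is a radial $H=h(r)\ge G$ of slope greater than $a+c$. Choose $r_1\in(1,2)$ with $h'(r_1)=a+c$, and put
\[
Y=\varphi_H(\hL_0\cap M_{r_1})\subset M_2 .
\]

\emph{The volume of $Y$.} By \eqref{eq:radial}, $Y$ is the union of $L_0$ and the image of $[1,r_1]\times\Lambda_0$ under $(r,z)\mapsto(r,\varphi_\alpha^{h'(r)}(z))$. This map sends $\partial_r$ to $\partial_r+h''(r)R_\alpha$, which has length at most $1+h''(r)$. Hence
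\begin{equation}\label{eq:volume}
\begin{aligned}
\vol(Y)&\le\vol(L_0)+\int_1^{r_1}\big(1+h''(r)\big)\vol\big(\varphi_\alpha^{h'(r)}(\Lambda_0)\big)\,dr\\
&\le\vol(L_0)+(1+a+c)\,v(a+c).
\end{aligned}
\end{equation}
The last expression does not depend on $h$.

\emph{The Hamiltonian $K$.} Apply Lemma \ref{lem:few} to $Y$ with $\eta=\delta/2$. With the resulting $F$, define
\[
K_\tau=H+F\circ\varphi_H^{1-\tau}+\delta/2 .
\]
Then $K>H\ge G$ everywhere, $K<\delta$ on $M$, and $K$ has the same slope as $H$. The flow of $K$ is $\varphi_H^{\tau-1}\circ\varphi_F^\tau\circ\varphi_H$, so $\varphi_K=\varphi_F\circ\varphi_H$. Moreover,
\[
S_K=S_H+S_F\circ\varphi_H-\delta/2 .
\]
Indeed, by \eqref{eq:S} both sides are primitives of $\varphi_K^*\lambda-\lambda$, and they agree outside a compact set. In particular, $S_K>S_H-1$.

\emph{The chords of low action.} Let $x\in\hL_0$ be the starting point of a chord of $K$ with $\mathcal A_K(x)\le a$. By \eqref{eq:action} and the definition of $c$, we have $S_H(x)<a+c$. On the other hand, \eqref{eq:radial} gives $S_H\ge h'(r)\ge a+c$ for $r\ge r_1$. So $x\in M_{r_1}$, and the chord ends at a point of $\varphi_F(Y)\cap\hL_1$. By the choice of $F$, these chords are non-degenerate, and there are at most $C\vol(Y)$ of them.

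By Lemma \ref{lem:sandwich}, the rank of $HW^a(G)\to V^{a+\delta}$ is at most $C\vol(Y)$. Since $C$ is independent of $a$ and $G$, the estimate \eqref{eq:volume} completes the proof.
\end{proof}

\subsection{Proof of Theorem A}
Yomdin's theorem \cite[Theorem 1.4]{Yom87} gives, for a $C^\infty$ diffeomorphism $f$ of a closed Riemannian manifold and a closed $C^\infty$ submanifold $\Lambda$,
\[
\limsup_{k\to\infty}\frac{\log^+\vol(f^k(\Lambda))}{k}\le\htop(f).
\]
Apply it to $f=\varphi_\alpha^1$ and $\Lambda=\Lambda_0$. The maps $\varphi_\alpha^\tau$ with $\tau\in[0,1]$ change volumes by a bounded factor, so
\[
\limsup_{t\to\infty}\frac{\log v(t)}{t}\le\htop(\alpha).
\]
For $\delta\in(0,1]$, Lemma \ref{lem:bars} and Proposition \ref{prop:main} give
\[
\fb_{3\delta}(t)\le C_\delta\Big(\frac t\delta+1\Big)(t+2)\,v(t+1+c).
\]
Therefore $\hbar_{3\delta}\le\htop(\alpha)$. Letting $\delta\to0$ proves the theorem. \qed

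\begin{thebibliography}{CGGM26}

\bibitem[AS10]{AS10}
M.~Abouzaid and P.~Seidel.
An open string analogue of Viterbo functoriality.
\emph{Geom. Topol.} \textbf{14}:627--718, 2010.

\bibitem[Ahn26]{Ahn26}
J.~Ahn.
Barcode entropy and relative symplectic cohomology.
arXiv:2601.15606, 2026.

\bibitem[AM19]{AM19}
M.~R.~R. Alves and M.~Meiwes.
Dynamically exotic contact spheres in dimensions $\ge7$.
\emph{Comment. Math. Helv.} \textbf{94}:569--622, 2019.

\bibitem[Arn90]{Arn90}
V.~I. Arnold.
Dynamics of complexity of intersections.
\emph{Bol. Soc. Brasil. Mat.} \textbf{21}:1--10, 1990.

\bibitem[BPP+22]{BPP22}
L.~Buhovsky, J.~Payette, I.~Polterovich, L.~Polterovich, E.~Shelukhin, and V.~Stojisavljevi\'c.
Coarse nodal count and topological persistence.
arXiv:2206.06347, 2022.

\bibitem[CGG21]{CGG21}
E.~\c{C}ineli, V.~L. Ginzburg, and B.~Z. G\"urel.
Topological entropy of Hamiltonian diffeomorphisms: a persistence homology and Floer theory perspective.
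arXiv:2111.03983, 2021.

\bibitem[CGG25]{CGG25}
E.~\c{C}ineli, V.~L. Ginzburg, and B.~Z. G\"urel.
From barcode entropy to metric entropy.
arXiv:2507.13215, 2025.

\bibitem[CGGM24]{CGGM24}
E.~\c{C}ineli, V.~L. Ginzburg, B.~Z. G\"urel, and M.~Mazzucchelli.
On the barcode entropy of Reeb flows.
arXiv:2401.01421, 2024.

\bibitem[CGGM26]{CGGM26}
E.~\c{C}ineli, V.~L. Ginzburg, B.~Z. G\"urel, and M.~Mazzucchelli.
Topics in symplectic dynamics: barcode entropy.
arXiv:2605.25965, 2026.

\bibitem[FLS23]{FLS23}
E.~Fender, S.~Lee, and B.~Sohn.
Barcode entropy for Reeb flows on contact manifolds with Liouville fillings.
arXiv:2305.04770, 2023.

\bibitem[Fer24]{Fer24}
R.~Fernandes.
Barcode entropy and wrapped Floer homology.
arXiv:2410.05528, 2024.

\bibitem[Fer25]{Fer25}
R.~Fernandes.
Wrapped Floer homology and hyperbolic sets.
arXiv:2501.06654, 2025.

\bibitem[GGM22]{GGM22}
V.~L. Ginzburg, B.~Z. G\"urel, and M.~Mazzucchelli.
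Barcode entropy of geodesic flows.
arXiv:2212.00943, 2022.

\bibitem[MS11]{MS11}
L.~Macarini and F.~Schlenk.
Positive topological entropy of Reeb flows on spherizations.
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{151}:103--128, 2011.

\bibitem[Rit13]{Rit13}
A.~F. Ritter.
Topological quantum field theory structure on symplectic cohomology.
\emph{J. Topol.} \textbf{6}:391--489, 2013.

\bibitem[Sch22]{Sch22}
M.~Schmahl.
Structure of semi-continuous $q$-tame persistence modules.
\emph{Homology Homotopy Appl.} \textbf{24}:117--128, 2022.

\bibitem[Sik94]{Sik94}
J.-C. Sikorav.
Some properties of holomorphic curves in almost complex manifolds.
In \emph{Holomorphic curves in symplectic geometry}, Progr. Math. \textbf{117}, pages 165--189. Birkh\"auser, 1994.

\bibitem[Yom87]{Yom87}
Y.~Yomdin.
Volume growth and entropy.
\emph{Israel J. Math.} \textbf{57}:285--300, 1987.

\end{thebibliography}
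\end{document}
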